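\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\db}{\overline{\partial}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\Sing}{\mathrm{Sing}\,\mathcal{F}}
\newcommand{\supp}{\mathrm{supp}\,}

\begin{document}
\title[Brunella's conjecture in higher codimension]
{Leafwise $L^{2}$-estimates and Brunella's conjecture in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every leaf of a holomorphic foliation of codimension $r$ on a projective manifold of dimension at least $2r+1$ accumulates on the singular set, if the normal sheaf is ample, or globally generated with ample determinant.
This settles the generalized Brunella conjecture of Corr\^ea and Fern\'andez-P\'erez for all homogeneous manifolds.
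\end{abstract}

\maketitle

\section{Introduction}\label{section:1}
Let $X \subset \mathbf{P}^{J}$ be a connected projective manifold of dimension $n$.
Let $\F$ be a holomorphic foliation of codimension $r \geq 1$ on $X$.
It is given by an involutive coherent subsheaf $T_{\F} \subset T_{X}$ whose quotient $N_{\F} = T_{X}/T_{\F}$, the normal sheaf, is torsion free of rank $r$.
The singular set $\Sing$ is the locus where $N_{\F}$ is not locally free, and the leaves are taken in $X^{\circ} = X \setminus \Sing$.
We put $\det N_{\F} = (\bigwedge^{r} N_{\F})^{**}$.
A coherent sheaf $N$ is called ample if $\mathcal{O}(1)$ is ample on $\mathbf{P}(N) = \mathrm{Proj}\,\mathrm{Sym}\, N$.

The exceptional minimal set problem (\cite{CLS}) asks whether the closure of a leaf can avoid $\Sing$.
Brunella (\cite{Bru}) conjectured that it cannot if $r = 1$, $n \geq 3$ and the line bundle $N_{\F}^{**}$ is ample.
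Corr\^ea and Fern\'andez-P\'erez extended the conjecture to arbitrary codimension (Conjecture~1.2 of \cite{Cor-Fer}, see also \cite{CFS}, \cite{Lou-Rei}):
\emph{if $\det N_{\F}$ is ample and $n \geq 2r+1$, then every leaf accumulates on $\Sing$.}
We obtain this conclusion, in the whole conjectured range of dimensions, in two situations.
The first is that of an ample normal sheaf.

\begin{theorem}\label{theorem:1}
Let $\F$ be a holomorphic foliation of codimension $r$ on a projective manifold $X \subset \mathbf{P}^{J}$ of dimension $n \geq 2r+1$.
Assume that $N_{\F}$ is ample.
Then, for every leaf $\Lf$,
\[
\overline{\Lf} \cap \Sing \neq \emptyset.
\]
More precisely, this set meets every linear subspace of $\mathbf{P}^{J}$ of codimension $n-2r-1$.
\end{theorem}

In the second, only the determinant is required to be ample.

\begin{theorem}\label{theorem:2}
Let $\F$ be a holomorphic foliation of codimension $r$ on a projective manifold $X \subset \mathbf{P}^{J}$ of dimension $n \geq 2r+1$.
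Assume that $\det N_{\F}$ is ample and that $N_{\F}$ is generated by its global sections.
Then the conclusions of Theorem~\ref{theorem:1} hold.
\end{theorem}

When $\Sing$ has codimension at least three, we prove both theorems also with $N_{\F}^{**}$ in place of $N_{\F}$.

The tangent bundle of a homogeneous manifold is globally generated, and so are its quotients.
Hence Theorem~\ref{theorem:2} solves the conjecture on the class of manifolds studied in \cite{Cor-Fer}.

\begin{corollary}\label{corollary:1}
Let $\F$ be a holomorphic foliation of codimension $r$ on a compact homogeneous complex manifold of dimension $n \geq 2r+1$.
If $\det N_{\F}$ is ample, then every leaf accumulates on $\Sing$.
\end{corollary}

The next statement has no positivity hypothesis.

\begin{corollary}\label{corollary:2}
Let $\F$ be a holomorphic foliation of codimension $r$ on $X$ with a leaf whose closure is disjoint from $\Sing$.
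\begin{itemize}
\item[(a)]
If $X$ is rational homogeneous, then $\F$ is the pull-back of a foliation (possibly by points) on a rational homogeneous manifold of dimension at most $2r$.
\item[(b)]
If $X$ is a simple abelian variety of dimension at least $2r+1$, then $\F$ is linear.
\end{itemize}
\end{corollary}

In codimension one, the problem was solved by Lins Neto (\cite{Lin}) on $\mathbf{P}^{n}$, $n \geq 3$.
Brunella's conjecture was proved by Brunella and Perrone (\cite{Bru-Per}) when the Picard group is cyclic, and by Adachi and Brinkschulte (\cite{Ada-Bri}) in general.
These proofs use the pseudoconvexity of the complement of an invariant set, which is lost when $r \geq 2$.
On $\mathbf{P}^{n}$ enough convexity survives, and the conjecture can be deduced there from \cite{Bau-Bot} and \cite{FSW}.
On other homogeneous K\"ahler manifolds, the result of \cite{Cor-Fer} requires $[n/r] \geq 2r+3$, and it assumes that $\Sing$ lies in an absolutely $r$-convex domain.
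Brinkschulte (\cite{Bri}) considered Griffiths positive normal bundles and invariant sets which are smooth CR manifolds.
Our theorems assume nothing about $\overline{\Lf}$ or its complement.
They do not prove the whole conjecture: for $r \geq 2$, the case where $X$ is arbitrary and nothing is known beyond the ampleness of $\det N_{\F}$ remains open.
Nor do they contain the theorem of \cite{Ada-Bri}, where $N_{\F}$ and $N_{\F}^{**}$ differ in codimension two.

Our analytic method comes from the Lefschetz theorems of Tiba (\cite{Tib}) for non-pluriharmonic loci, which build on the work of Lee and Nagata (\cite{Lee-Nag}).
There the $\db$-equation is solved for a complete metric made from $-\log(-\varphi)$, with a weight of the sign dual to H\"ormander's, so that the solution is forced to vanish towards the convex part of the boundary.
A second factor of Donnelly--Fefferman--Berndtsson type (\cite{Don-Fef}, \cite{Ber-Cha}), controlled by a gradient bound, makes the data integrable.
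We apply this scheme over a single non-compact leaf, where the second factor absorbs the exponential growth of the volume.
The result is a substitute for the Andreotti--Frankel theorem (\cite{And-Fra}).
We use it on the bundle of those connections on $\det N_{\F}$ which extend Bott's partial connection.
Holomorphic connections on the normal bundle already play a central role in \cite{Ada-Bri}, and the Stein property of the bundle of all connections was studied by Greb and Wong (\cite{Gre-Won}).
The passage to an auxiliary affine bundle is modeled on the proof of Sommese's theorem on zero loci of ample vector bundles (Section~7.1 of \cite{Laz}).

Sections~\ref{section:3} and \ref{section:4} contain the analytic part.
The bundle of connections is studied in Section~\ref{section:5}, and the two parts are combined in Section~\ref{section:6}.

\section{Preliminaries}\label{section:2}
Let $(W, \omega)$ be a complete K\"ahler manifold of pure dimension $l$, and let $\xi$ be a smooth real function on $W$.
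We write
\[
\|v\|_{\xi}^{2} = \int_{W} |v|_{\omega}^{2}\, e^{\xi}\, dV_{\omega},
\]
and $L^{p,q}(\xi)$ is the space of $(p,q)$-forms of finite norm.
The operator $\db$ is taken in the sense of distributions.
Its adjoint acts on compactly supported smooth forms by $\db^{*}_{\xi} v = \db^{*}_{0} v - (\db \xi \wedge)^{*} v$.
For such forms, the Bochner--Kodaira--Nakano identity gives
\begin{equation}\label{equation:1}
\|\db v\|_{\xi}^{2} + \|\db^{*}_{\xi} v\|_{\xi}^{2}
\geq \|\partial v + \partial \xi \wedge v\|_{\xi}^{2}
- \int_{W} \langle [i\partial \db \xi, \Lambda] v, v \rangle\, e^{\xi}\, dV_{\omega},
\end{equation}
where $\Lambda = (\omega \wedge)^{*}$.
Recall that $[\omega, \Lambda] = p+q-l$ in bidegree $(p,q)$.
By completeness, compactly supported smooth forms are dense in $\mathrm{Dom}\, \db \cap \mathrm{Dom}\, \db^{*}_{\xi}$ for the graph norm (Chapters~VII and VIII of \cite{Dem}).

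Three more known results will be used.
\begin{itemize}
\item[(A)]
(Zariski--Fujita; \cite{Fuj}, Remark~2.1.32 and Theorem~2.1.27 of \cite{Laz}.)
Let $H$ be a line bundle on a normal projective variety $P$ which is ample on the base locus of $|H|$.
Then some power of $H$ is globally generated and defines a surjective morphism $\Phi : P \to P'$ with $\Phi_{*}\mathcal{O}_{P} = \mathcal{O}_{P'}$.
\item[(B)]
(\cite{Har}.)
Let $S \subset \mathbb{R}^{a} \times \mathbb{R}^{b}$ be a compact semianalytic set and let $s$ be a non-negative integer.
Then those fibers $S_{w}$, $w \in \mathbb{R}^{b}$, which have dimension at most $s$ have uniformly bounded $s$-dimensional Hausdorff measure.
\item[(C)]
(\cite{Gre-Wu}.)
A Lipschitz function on a Riemannian manifold differs by a bounded function from a smooth function with bounded gradient.
\end{itemize}
The letter $C$ stands for positive constants which may change from line to line.

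\section{$L^{2}$-estimate}\label{section:3}
Let $W$ be a complex manifold of pure dimension $l$.
Let $\phi$ and $\rho$ be smooth real functions on $W$ such that $\omega = i \partial \db \phi$ is a complete K\"ahler metric and
\[
|\partial \phi|_{\omega} \leq 1, \qquad |\partial \rho|_{\omega} \leq A
\]
for a constant $A$.
Nothing is assumed on the curvature of $\omega$ or on the Levi form of $\rho$.
We fix $t \geq 4A^{2}+2$ and put $\xi = t\phi - 2\rho$.

\begin{lemma}\label{lemma:1}
Let $p+q < l$, and let $v \in L^{p,q}(\xi)$ belong to $\mathrm{Dom}\, \db \cap \mathrm{Dom}\, \db^{*}_{\xi}$.
Then $\partial v \in L^{p+1,q}(\xi)$ and
\[
\|v\|_{\xi}^{2} \leq \|\db v\|_{\xi}^{2} + \|\db^{*}_{\xi} v\|_{\xi}^{2}.
\]
\end{lemma}
\begin{proof}
Denote the right-hand side by $Q(v)$.
Suppose first that $v$ is smooth with compact support, and put $w = e^{-\rho} v$.
Then $\|w\|_{t\phi} = \|v\|_{\xi}$ and
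\begin{align*}
\db w &= e^{-\rho} (\db v - \db \rho \wedge v), \\
\db^{*}_{t\phi} w &= e^{-\rho} (\db^{*}_{\xi} v - (\db \rho \wedge)^{*} v), \\
\partial w + t \partial \phi \wedge w &= e^{-\rho} (\partial v + (t \partial \phi - \partial \rho) \wedge v).
\end{align*}
We apply (\ref{equation:1}) to $w$ with the weight $t\phi$.
Since $-[t\omega, \Lambda] = t(l-p-q) \geq t$, we get
\[
\|\partial v + (t \partial \phi - \partial \rho) \wedge v\|_{\xi}^{2} + t \|v\|_{\xi}^{2}
\leq 2 Q(v) + 4A^{2} \|v\|_{\xi}^{2}.
\]
The choice of $t$ gives $\|v\|_{\xi}^{2} \leq Q(v)$.
As $t \partial \phi - \partial \rho$ is bounded, we also obtain $\|\partial v\|_{\xi}^{2} \leq C Q(v)$.
Both inequalities extend to general $v$ by density.
\end{proof}

\begin{lemma}\label{lemma:2}
Let $p+q < l$, and let $\alpha \in L^{p,q}(\xi)$ be $\db$-closed.
If $q = 0$, then $\alpha = 0$.
If $q \geq 1$, then $\alpha = \db \beta$ for some $\beta \in L^{p,q-1}(\xi)$ with $\partial \beta \in L^{p+1,q-1}(\xi)$.
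\end{lemma}
\begin{proof}
The case $q = 0$ is contained in Lemma~\ref{lemma:1}.
Let $q \geq 1$ and let $v \in L^{p,q}(\xi)$ belong to $\mathrm{Dom}\, \db^{*}_{\xi}$.
Write $v = v_{1} + v_{2}$ with $v_{1} \in \ker \db$ and $v_{2} \perp \ker \db$.
Then $\db^{*}_{\xi} v_{2} = 0$, and Lemma~\ref{lemma:1} yields
\[
|\langle v, \alpha \rangle_{\xi}| \leq \|\alpha\|_{\xi} \|v_{1}\|_{\xi} \leq \|\alpha\|_{\xi} \|\db^{*}_{\xi} v\|_{\xi}.
\]
By the Hahn--Banach theorem, $\db \beta = \alpha$ has a solution in $L^{p,q-1}(\xi)$.
We take the one orthogonal to $\ker \db$.
It satisfies $\db^{*}_{\xi} \beta = 0$, so Lemma~\ref{lemma:1} applies to $\beta$.
\end{proof}

We now pass from $\db$ to $d$, in the spirit of the proof of the Lefschetz theorem in \cite{Aki-Nak}.

\begin{proposition}\label{proposition:1}
Let $\tau$ be a $d$-closed form of degree $k$ on $W$ with $1 \leq k < l$ and $\|\tau\|_{\xi} < +\infty$.
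Then there is a $(k-1)$-form $\beta$ such that $\|\beta\|_{\xi} < +\infty$ and $d\beta = \tau$ in the sense of currents.
\end{proposition}
\begin{proof}
Suppose that $\tau \neq 0$, and let $p$ be the least integer with $\tau^{p,k-p} \neq 0$.
The equation $d\tau = 0$ implies $\db \tau^{p,k-p} = 0$.
By Lemma~\ref{lemma:2}, we have $p < k$ and $\tau^{p,k-p} = \db \beta_{p}$, where $\beta_{p}$ and $\partial \beta_{p}$ have finite norm.
The form $\tau - d\beta_{p}$ is closed, has finite norm, and only has components of holomorphic degree greater than $p$.
After at most $k$ such steps the remainder is zero.
\end{proof}

\section{Affine bundles over complete manifolds}\label{section:4}
Let $Y$ be a complex manifold with a hermitian metric $\omega_{Y}$, and let $\pi : Z \to Y$ be a holomorphic affine bundle of rank $r \geq 1$.
We consider the following condition, which holds for instance when $Z$ is Stein.
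\begin{itemize}
\item[(S)]
For all compact sets $B \subset Y$ and $B' \subset Z$, there is a smooth real function $\varphi$ on $Z$ such that $\varphi < 0$ on $B'$, the set $G = \{\varphi \leq 0\} \cap \pi^{-1}(B)$ is compact, and $i \partial \db \varphi > 0$ at every point of $G$.
\end{itemize}
If $Y$ is compact and $Z$ is Stein, the Andreotti--Frankel theorem shows that $2 \dim Y \leq \dim Z$, that is, $\dim Y \leq r$.
We need this inequality for manifolds which carry no fundamental class.

\begin{proposition}\label{proposition:2}
Assume {\rm (S)}.
Let $f : M \to Y$ be a holomorphic immersion of a non-empty connected complex manifold, with relatively compact image.
Assume that $\omega_{M} = f^{*}\omega_{Y}$ is complete and that the volume of the balls centered at some point $o \in M$ grows at most exponentially.
Then $\dim M \leq r$.
\end{proposition}
\begin{proof}
Suppose that $\dim M > r$, and let $B = \overline{f(M)}$.
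A smooth section turns $Z$ into an oriented real vector bundle of rank $2r$.
Let $\tau_{0}$ be a Thom form of it.
Thus $\tau_{0}$ is a smooth closed $2r$-form on $Z$, the map $\pi$ is proper on $\supp \tau_{0}$, and the integral of $\tau_{0}$ over each fiber is one.
Take $\varphi$ and $G$ as in (S) for $B' = \supp \tau_{0} \cap \pi^{-1}(B)$.
After scaling, $\varphi \geq -1$ on $G$.
Define
\[
W = \{(x, a) \in M \times Z \,|\, f(x) = \pi(a),\ \varphi(a) < 0\}.
\]
This is a complex manifold of dimension $l = \dim M + r > 2r$.
Let $p : W \to M$ be the first projection.
The second projection is an immersion with image in $G$, and we use it to pull back $\varphi$ and $\tau_{0}$.
We write $\varphi$ and $\tau$ for the pull-backs.
On $W$ we put
\[
\phi = -\log(-\varphi) \geq 0, \qquad \omega_{0} = i \partial \db \varphi, \qquad
\omega = i \partial \db \phi = e^{\phi} \omega_{0} + i \partial \phi \wedge \db \phi.
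\]
Then $|\partial \phi|_{\omega} \leq 1$.
Because $G$ is compact,
\begin{equation}\label{equation:2}
C^{-1} p^{*}\omega_{M} \leq \omega_{0} \leq \omega \leq C e^{2\phi} \omega_{0}.
\end{equation}
The map $(p, \phi) : W \to M \times [0, +\infty)$ is proper and Lipschitz, and $M$ is complete.
Hence $\omega$ is complete.

We can cover $B$ by finitely many open sets $U$ with trivializations $\pi^{-1}(U) \simeq U \times \mathbb{C}^{r}$, in which $G$ lies in the product of $U$ and a ball, and $i \partial \db \varphi$ is bounded on $G$ by a multiple of the product metric.
So Fubini's theorem gives
\begin{equation}\label{equation:3}
\int_{W} (u \circ p)\, dV_{\omega_{0}} \leq C \int_{M} u\, dV_{\omega_{M}}
\end{equation}
for every measurable function $u \geq 0$ on $M$.

By applying (C) to a large multiple of the distance from $o$, we find a smooth function $\rho_{M}$ on $M$ with bounded gradient such that $e^{-2\rho_{M}}$ is integrable.
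By (\ref{equation:2}), the function $\rho = \rho_{M} \circ p$ satisfies $|\partial \rho|_{\omega} \leq A$ for some $A$.
Fix $t > \max\{4A^{2}+2, 2l\}$ and put $\xi = t\phi - 2\rho$.
On $\supp \tau$, both $\phi$ and $|\tau|_{\omega}$ are bounded.
Hence $\|\tau\|_{\xi} < +\infty$ by (\ref{equation:2}) and (\ref{equation:3}).
Since $2r < l$, Proposition~\ref{proposition:1} provides $\beta$ with $d\beta = \tau$ and $\|\beta\|_{\xi} < +\infty$.

Let $\sigma$ be a compactly supported smooth form of top degree on $M$ with integral one.
Let $\chi \in C^{\infty}(\mathbb{R})$ be equal to $1$ on $(-\infty, 0]$ and to $0$ on $[1, +\infty)$, and put $\chi_{j} = \chi(\phi - j)$.
The form $\chi_{j}\, p^{*}\sigma$ has compact support in $W$.
For large $j$ we have $\chi_{j} = 1$ on $\supp \tau$, and integration along the fibers gives
\[
1 = \int_{W} \tau \wedge \chi_{j}\, p^{*}\sigma = \int_{W} \beta \wedge d\chi_{j} \wedge p^{*}\sigma.
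\]
The form $d\chi_{j} \wedge p^{*}\sigma$ is bounded uniformly in $j$, and it is supported in $S_{j} = p^{-1}(\supp \sigma) \cap \{\phi \geq j\}$.
The function $\rho$ is bounded on $p^{-1}(\supp \sigma)$.
By the Cauchy--Schwarz inequality, (\ref{equation:2}) and (\ref{equation:3}),
\[
1 \leq C \|\beta\|_{\xi}^{2} \int_{S_{j}} e^{(2l-t)\phi}\, dV_{\omega_{0}} \leq C e^{(2l-t)j},
\]
with $C$ independent of $j$.
This is false for large $j$.
\end{proof}

\section{Plurisubharmonic functions on the bundle of connections}\label{section:5}
We return to the foliation $\F$ on $X$, and write $L = \det N_{\F}$.
In this section $N$ denotes $N_{\F}$, or possibly $N_{\F}^{**}$ if $\mathrm{codim}\, \Sing \geq 3$.

Let $\mathcal{A}$ be the locally free sheaf of holomorphic differential operators of order at most one on $L$.
The symbol gives an exact sequence $0 \to \mathcal{O}_{X} \to \mathcal{A} \to T_{X} \to 0$.
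A local section $v$ of $T_{\F}$ acts on $N_{\F}$ by the Lie bracket.
Over $X^{\circ}$ this induces an operator $\nabla_{v}$ on $L$ with symbol $v$, which is $\mathcal{O}_{X}$-linear in $v$.
This is Bott's partial connection (\cite{Bau-Bot}).
Since $\mathrm{codim}\, \Sing \geq 2$, it extends to a homomorphism $\nabla : T_{\F} \to \mathcal{A}$ on $X$ which lifts the inclusion $T_{\F} \subset T_{X}$.
For $N = N_{\F}$, the sheaf $E = \mathcal{A}/\nabla(T_{\F})$ therefore fits into an exact sequence
\begin{equation}\label{equation:4}
0 \to \mathcal{O}_{X} \to E \to N \to 0.
\end{equation}
If $\mathrm{codim}\, \Sing \geq 3$, then $R^{1}\iota_{*}\mathcal{O}_{X^{\circ}} = 0$ for the inclusion $\iota : X^{\circ} \to X$.
So (\ref{equation:4}) stays exact after applying $\iota_{*}\iota^{*}$, that is, after taking double duals.
For $N = N_{\F}^{**}$ we replace $E$ by $E^{**}$.
In both cases we have (\ref{equation:4}) and a homomorphism $\mathcal{A} \to E$.
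Let $e \in H^{0}(X, E)$ be the image of $1$.

We regard $e$ as a section of $\mathcal{O}(1)$ on $\mathbf{P}(E)$.
Its zero set is $\mathbf{P}(N)$.
Define
\[
\widehat{Z} = \mathbf{P}(E) \setminus \mathbf{P}(N)
\]
with the reduced structure, and let $\pi : \widehat{Z} \to X$ be the projection.
A point of $\pi^{-1}(x)$ is a linear form $a$ on $E_{x}/\mathfrak{m}_{x}E_{x}$ with $a(e) = 1$.
Every local section $v$ of $E$, or of $\mathcal{A}$, defines a holomorphic function $a \mapsto a(v)$.
The fibers over $\Sing$ may be empty or large, but
\[
Z = \pi^{-1}(X^{\circ})
\]
is a holomorphic affine bundle of rank $r$ over $X^{\circ}$.

\begin{lemma}\label{lemma:3}
Let $\theta = i\Theta(L)$ be the curvature form of a smooth hermitian metric on $L$.
Then there is a smooth $(1,0)$-form $\lambda$ on $\widehat{Z}$ such that $\db \lambda = \pi^{*}\theta$.
\end{lemma}
\begin{proof}
Let $s$ be a local frame of $L$ and let $z_{1}, \ldots, z_{n}$ be local coordinates.
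Define $D^{s}_{j} \in \mathcal{A}$ by $D^{s}_{j}(us) = (\partial u/\partial z_{j}) s$.
The holomorphic form $\lambda_{s} = \sum_{j} a(D^{s}_{j})\, dz_{j}$ does not depend on the coordinates.
If $s' = gs$ is another frame, then $D^{s'}_{j} = D^{s}_{j} - g^{-1}\partial g/\partial z_{j}$, and so $\lambda_{s'} = \lambda_{s} - dg/g$.
Hence $\lambda = i(\lambda_{s} + \pi^{*}\partial \log |s|^{2})$ is globally defined.
We have $\db \lambda = -\pi^{*} i \partial \db \log |s|^{2} = \pi^{*}\theta$.
\end{proof}

\begin{proposition}\label{proposition:3}
If $N$ is ample, then $Z \to X^{\circ}$ satisfies {\rm (S)}.
\end{proposition}
\begin{proof}
Let $P$ be the normalization of the closure of $Z$ in $\mathbf{P}(E)$.
Let $H$ be the pull-back of $\mathcal{O}(1)$ to $P$, and let $D \subset P$ be the zero set of $e$.
The part of $P \setminus D$ over $X^{\circ}$ is $Z$.
The base locus of $|H|$ lies in $D$, and $H|_{D}$ is ample because $D \to \mathbf{P}(N)$ is finite.
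Let $\Phi : P \to P' \subset \mathbf{P}^{\nu}$ be the morphism given by (A), defined by a power $H^{k}$.
If we take $e^{k}$ as the first homogeneous coordinate, then $\Phi$ restricts to a proper map $P \setminus D \to \mathbb{C}^{\nu}$.

We claim that each $a \in Z$ is isolated in its fiber of $\Phi$.
Otherwise $a$ lies on an irreducible compact curve in $P \setminus D$.
Let $\Gamma$ be the normalization of this curve, and let $\gamma : \Gamma \to X$ be the induced map.
It factors through $\widehat{Z}$, so $\deg \gamma^{*}L = 0$ by Lemma~\ref{lemma:3} and Stokes' theorem.
On the other hand, $\gamma$ is not constant, since the fibers of $\pi$ are affine, and its image meets $X^{\circ}$.
Hence $N' = \gamma^{*}N/\text{torsion}$ is a vector bundle of rank $r$, which is ample because $\mathbf{P}(N') \to \mathbf{P}(N)$ is finite.
The natural map $\bigwedge^{r} N \to L$ induces a non-zero map $\det N' \to \gamma^{*}L$.
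Thus $\deg \gamma^{*}L \geq \deg N' > 0$, and this contradiction proves the claim.

Since $\Phi_{*}\mathcal{O}_{P} = \mathcal{O}_{P'}$, Zariski's main theorem now shows that $\Phi : P \to P'$ is a local isomorphism at every point of $Z$.
So the function $|\Phi|^{2}$, which is an exhaustion of $P \setminus D$, is strictly plurisubharmonic on $Z$.
Then $\varphi = |\Phi|^{2} - c$ satisfies (S) for a large constant $c$.
\end{proof}

For the rest of the section, we assume that $L$ is ample and that $N$ is generated by global sections $v_{1}, \ldots, v_{\nu}$.
We take $\theta > 0$ in Lemma~\ref{lemma:3}.
The $v_{j}$ need not lift to $E$, so we work with pluriharmonic functions instead of holomorphic ones.

\begin{lemma}\label{lemma:4}
There is a proper map $F : \widehat{Z} \to \mathbb{C}^{\nu}$ which is locally of the form $F = g + \overline{h}$, where $g$ and $h$ are holomorphic and $(\pi, g)$ is an embedding.
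\end{lemma}
\begin{proof}
Cover $X$ by coordinate balls $U_{\alpha}$ over which each $v_{j}$ lifts to a section $v_{j}^{\alpha}$ of $E$.
Then $v_{j}^{\alpha} - v_{j}^{\beta} = c_{j}^{\alpha\beta} e$ for a holomorphic cocycle $c_{j}^{\alpha\beta}$.
Choose smooth functions $u_{j}^{\alpha}$ with $u_{j}^{\beta} - u_{j}^{\alpha} = c_{j}^{\alpha\beta}$.
After adding a global smooth function to them, we may assume that the global form $\db u_{j}^{\alpha}$ is harmonic.
As $X$ is K\"ahler, this form is the conjugate of a closed holomorphic $1$-form.
Hence there are holomorphic functions $h_{j}^{\alpha}$ on $U_{\alpha}$ such that $u_{j}^{\alpha} - \overline{h_{j}^{\alpha}}$ is holomorphic.
The functions
\[
F_{j}(a) = a(v_{j}^{\alpha}) + u_{j}^{\alpha}(\pi(a))
\]
do not depend on $\alpha$.
Over $U_{\alpha}$ we put $h_{j} = h_{j}^{\alpha} \circ \pi$ and $g_{j} = F_{j} - \overline{h_{j}}$.
The sections $e, v_{1}^{\alpha}, \ldots, v_{\nu}^{\alpha}$ generate $E$ over $U_{\alpha}$.
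Therefore $a \mapsto (\pi(a), a(v_{1}^{\alpha}), \ldots, a(v_{\nu}^{\alpha}))$ is a closed embedding of $\pi^{-1}(U_{\alpha})$ into $U_{\alpha} \times \mathbb{C}^{\nu}$, and so is $(\pi, g)$.
Since $X$ is compact, it also follows that $F$ is proper.
\end{proof}

The forms $dg_{j} = \partial F_{j}$ and $dh_{j} = \partial \overline{F_{j}}$ are globally defined.
The function $\psi = |F|^{2}$ is an exhaustion of $\widehat{Z}$, and
\begin{equation}\label{equation:5}
i \partial \db \psi = \sum_{j=1}^{\nu} \left( i\, dg_{j} \wedge \overline{dg_{j}} + i\, dh_{j} \wedge \overline{dh_{j}} \right) \geq 0.
\end{equation}

\begin{lemma}\label{lemma:5}
Let $V \subset \widehat{Z}$ be an irreducible closed analytic subset of dimension $b$.
Then $(dg, dh)$ has rank $b$ on the tangent space of $V$ at some regular point.
\end{lemma}
\begin{proof}
Let $s$ be the maximal rank of $(dg, dh)$ on the regular part of $V$, attained at $a_{0}$.
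Suppose that $s < b$.
Take a smooth function $\chi \geq 0$ with compact support in $\mathbb{C}^{\nu}$ such that $\chi(F(a_{0})) > 0$, and put
\[
T = (\chi \circ F)\, (i \partial \db \psi)^{s}.
\]
This form has compact support.
Locally $dT$ is the pull-back of a form of degree $2s+1$ by $(g, h)$, whose real rank on $V$ is at most $2s$.
Hence $dT = 0$ on the regular part of $V$.
By Lemma~\ref{lemma:3}, a comparison of bidegrees, and Stokes' theorem on analytic sets (Chapter~III of \cite{Dem}),
\[
\int_{V} T \wedge \pi^{*}\theta^{b-s} = \int_{V} d\left( T \wedge \lambda \wedge \pi^{*}\theta^{b-s-1} \right) = 0.
\]
The integrand on the left is non-negative.
By (\ref{equation:5}), the null space of $i \partial \db \psi$ in $T_{a_{0}}V$ is the kernel of $(dg, dh)$, and it has dimension $b-s$.
Since $(\pi, g)$ is an embedding, $\pi^{*}\theta$ is positive definite on this space.
So the integrand is positive at $a_{0}$, which is a contradiction.
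\end{proof}

\begin{proposition}\label{proposition:4}
If $L$ is ample and $N$ is globally generated, then $Z \to X^{\circ}$ satisfies {\rm (S)}.
\end{proposition}
\begin{proof}
We perturb $\psi$ by a standard stratification argument.
Put $V_{0} = \widehat{Z}$.
Given the reduced space $V_{k}$, let $V_{k+1}$ be the union of its singular locus and the set of points where the $dg_{j}$ and $dh_{j}$ do not generate $\Omega^{1}_{V_{k}}$.
This is a closed analytic subset, and it is nowhere dense in $V_{k}$ by Lemma~\ref{lemma:5}.
So $V_{k}$ is empty for large $k$.

Let $B \subset X^{\circ}$ and $B' \subset Z$ be compact.
Choose $c$ with $\psi < c-1$ on $B'$, and let $G' = \{\psi \leq c+1\} \cap \pi^{-1}(B)$, a compact subset of the manifold $Z$.
Fix a hermitian metric on $Z$.
Let $\Sigma_{k}$ be the compact set of unit tangent vectors of $Z$, at points of $G' \cap V_{k}$, on which the Levi form of $\psi$ vanishes.
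By descending induction on $k$, we construct a compactly supported smooth function $w_{k}$ on $Z$ whose Levi form is positive on $\Sigma_{k}$.
For large $k$ we take $w_{k} = 0$.

Suppose that $w_{k+1}$ is given.
Cover $G'$ by finitely many open sets on which the ideal of $V_{k}$ has generators $f_{\alpha 1}, f_{\alpha 2}, \ldots$.
Take smooth functions $\chi_{\alpha} \geq 0$ with compact support in these sets such that $\sum \chi_{\alpha} > 0$ on $G'$, and put $u = \sum_{\alpha, j} \chi_{\alpha} |f_{\alpha j}|^{2}$.
At points of $V_{k}$, the Levi form of $u$ is $\sum \chi_{\alpha} |df_{\alpha j}|^{2}$.
It is non-negative on $\Sigma_{k}$.
It is positive on $\Sigma_{k} \setminus \Sigma_{k+1}$, because these vectors are not tangent to $V_{k}$ by (\ref{equation:5}) and the definition of $V_{k+1}$.
The Levi form of $w_{k+1}$ is positive on a neighborhood of $\Sigma_{k+1}$.
By compactness, $w_{k} = w_{k+1} + Cu$ has the required property when $C$ is large.

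For small $\varepsilon > 0$, the function $\varphi = \psi + \varepsilon w_{0} - c$ has positive Levi form at every point of $G'$.
If moreover $\varepsilon |w_{0}| < 1$, then $\varphi < 0$ on $B'$, and $\{\varphi \leq 0\} \cap \pi^{-1}(B)$ is a closed subset of $G'$.
\end{proof}

\section{Proof of the main results}\label{section:6}
Let $\Lf$ be a leaf of $\F$.
Put $m = n-r = \dim \Lf$ and $k = n-2r-1$, so that $m-k = r+1$.
All metrics below are induced by the Fubini--Study form $\omega_{FS} = i \partial \db \log |z|^{2}$ of $\mathbf{P}^{J}$.

\begin{lemma}\label{lemma:6}
The set $\overline{\Lf}$ meets every linear subspace $\Pi \subset \mathbf{P}^{J}$ of codimension $k$.
\end{lemma}
\begin{proof}
We may assume that $k \geq 1$.
Let $\ell_{1}, \ldots, \ell_{k}$ be linear equations of $\Pi$.
Choose a homogeneous polynomial $R$ of degree $\delta \geq 1$ which vanishes on $\Sing$ but not identically on $\Lf$.
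If $\overline{\Lf} \cap \Pi = \emptyset$, then
\[
u = \log \frac{|z|^{2}}{\sum |\ell_{j}|^{2}} + \frac{1}{2\delta} \log \frac{|R|^{2}}{|z|^{2\delta}}
\]
attains its maximum over $\overline{\Lf}$ at a point $x$ with $R(x) \neq 0$.
Then $x \in X^{\circ}$, and the leaf through $x$ is contained in $\overline{\Lf}$.
Near $x$ we have $i \partial \db u = \frac{1}{2}\omega_{FS} - i \partial \db \log \sum |\ell_{j}|^{2}$, and the last form has rank at most $k-1 < m$.
So $i \partial \db u$ is positive on some vector tangent to the leaf at $x$.
This is impossible at a maximum.
\end{proof}

\begin{lemma}\label{lemma:7}
Let $\Pi$ be a linear subspace of codimension $k$ which meets $\Lf$ and is everywhere transverse to $\Lf$.
Assume that $B = \overline{\Lf} \cap \Pi$ is contained in $X^{\circ}$.
Let $M$ be a connected component of $\Lf \cap \Pi$ for the topology of the leaf.
Then $M$ is complete and has at most exponential volume growth.
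\end{lemma}
\begin{proof}
Let $\mathbb{B}^{m}(s)$ be the ball of radius $s$ in $\mathbb{C}^{m}$.
Take finitely many foliation charts, defined on neighborhoods of the closure $\Delta$ of $\mathbb{B}^{m}(2) \times \mathbb{B}^{r}(1)$, such that the images of $\mathbb{B}^{m}(1) \times \mathbb{B}^{r}(1)$ cover $B$.
On the plaques $\mathbb{B}^{m}(2) \times \{w\}$, the induced metric is uniformly equivalent to the Euclidean one.
Denote by $\Lf(x, s)$ the closed ball of center $x$ and radius $s$ for the intrinsic distance of $\Lf$.
There are $\varepsilon > 0$ and $C_{1} \geq 1$ such that, for every $x \in M$, the ball $\Lf(x, 3\varepsilon)$ is a compact subset of one plaque and
\[
C_{1}^{-1} \leq \mathrm{vol}\, \Lf(x, \varepsilon/2) \leq \mathrm{vol}\, \Lf(x, 3\varepsilon) \leq C_{1}.
\]
Since $M$ is a closed submanifold of $\Lf$, it follows that $M$ is complete.

A subset of $M \cap \Lf(x, 2\varepsilon)$ whose points are at mutual distance greater than $\varepsilon$ in $\Lf$ has at most $C_{1}^{2}$ elements.
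Taking a maximal one, we cover $M \cap \Lf(x, 2\varepsilon)$ by at most $C_{1}^{2}$ balls $\Lf(y, \varepsilon)$ with $y \in M$.
By induction on $j$, a ball of radius $j\varepsilon$ for the intrinsic distance of $M$ is covered by at most $C_{1}^{2j}$ such balls.
In each chart, $\Pi \cap \Delta$ is a compact semianalytic set.
By transversality, its intersections with the plaques of $\Lf$ have real dimension at most $2(m-k)$.
Hence (B) bounds the volume of $M \cap \Lf(y, \varepsilon)$ independently of $y \in M$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theorem:1} and \ref{theorem:2}]
By Proposition~\ref{proposition:3} or Proposition~\ref{proposition:4}, the affine bundle $Z \to X^{\circ}$ of rank $r$ satisfies (S).
This includes the versions for $N_{\F}^{**}$.
Suppose that a linear subspace $\Pi$ of codimension $k$ is disjoint from the compact set $\overline{\Lf} \cap \Sing$.
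The same is then true of all nearby subspaces.

By Lemma~\ref{lemma:6}, there are points of $\Lf$ arbitrarily close to $\Pi$.
Since $k \leq m$, we can move $\Pi$ slightly so that it meets $\Lf$ transversally at some point.
This property is open.
By Sard's theorem, after one more small displacement $\Pi$ is transverse to $\Lf$ everywhere.
Take $M$ as in Lemma~\ref{lemma:7}.
The immersion $M \to X^{\circ}$ satisfies the hypotheses of Proposition~\ref{proposition:2}, and so $\dim M \leq r$.
But $\dim M = m-k = r+1$.
\end{proof}

In Corollary~\ref{corollary:1} the manifold carries an ample line bundle.
It is therefore projective, and Theorem~\ref{theorem:2} applies.

\begin{proof}[Proof of Corollary~\ref{corollary:2}]
Let $\mathfrak{g}$ be the Lie algebra of global vector fields on $X$.
For $x \in X^{\circ}$, let $\mathfrak{h}_{x} \subset \mathfrak{g}$ be the subspace, of codimension $r$, formed by the fields tangent to $\F$ at $x$.
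The Pl\"ucker coordinates of $\mathfrak{h}_{x}$ are given by the natural map $\bigwedge^{r}\mathfrak{g} \to H^{0}(X, L)$, where $L = \det N_{\F}$.
In particular $L$ is effective.

In case (b), it follows that $L$ is ample or trivial.
Corollary~\ref{corollary:1} excludes the first possibility.
Hence $\mathfrak{h}_{x}$ is constant and $\F$ is linear.

In case (a), the Borel--Weil theorem shows that $L$ is the pull-back of an ample line bundle under an equivariant fibration $\mu : X \to Y$, with connected fibers, onto a rational homogeneous manifold.
Thus $\mathfrak{h}_{x}$ depends only on $y = \mu(x)$.
It therefore contains the isotropy algebras of all points of $\mu^{-1}(y) \cap X^{\circ}$ and, by continuity, those of all points of $\mu^{-1}(y)$.
The isotropy algebra $\mathfrak{q}$ of $y$ is the union of its Borel subalgebras, and each of these vanishes at some point of $\mu^{-1}(y)$.
So $\mathfrak{q} \subset \mathfrak{h}_{x}$, and $T_{\F, x}$ is the inverse image under $d\mu$ of a subspace of $T_{y}Y$ which depends only on $y$.
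Hence $\F = \mu^{*}\mathcal{G}$ for a foliation $\mathcal{G}$ of codimension $r$ on $Y$, and $\det N_{\mathcal{G}}$ is ample.
The leaves and the singular set of $\F$ are the inverse images of those of $\mathcal{G}$.
So $\mathcal{G}$ has a leaf whose closure avoids its singular set, and Corollary~\ref{corollary:1} gives $\dim Y \leq 2r$.
\end{proof}

A rational homogeneous manifold of Picard number one admits no non-trivial fibration.
Consequently, on a Grassmannian, or on any irreducible Hermitian symmetric space of compact type, a foliation of dimension $m$ with $n/2 < m < n$ never has an exceptional minimal set.

\begin{thebibliography}{99}

\bibitem{Ada-Bri}
M.~Adachi and J.~Brinkschulte,
\emph{Dynamical aspects of foliations with ample normal bundle},
arXiv:2105.10226.

\bibitem{Aki-Nak}
Y.~Akizuki and S.~Nakano,
\emph{Note on Kodaira--Spencer's proof of Lefschetz theorems},
Proc. Japan Acad. \textbf{30} (1954), 266--272.

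\bibitem{And-Fra}
A.~Andreotti and T.~Frankel,
\emph{The Lefschetz theorem on hyperplane sections},
Ann. of Math. \textbf{69} (1959), 713--717.

\bibitem{Bau-Bot}
P.~Baum and R.~Bott,
\emph{Singularities of holomorphic foliations},
J. Differential Geom. \textbf{7} (1972), 279--342.

\bibitem{Ber-Cha}
B.~Berndtsson and Ph.~Charpentier,
\emph{A Sobolev mapping property of the Bergman kernel},
Math. Z. \textbf{235} (2000), 1--10.

\bibitem{Bri}
J.~Brinkschulte,
\emph{On holomorphic foliations admitting invariant CR manifolds},
arXiv:1910.01930.

\bibitem{Bru}
M.~Brunella,
\emph{On the dynamics of codimension one holomorphic foliations with ample normal bundle},
Indiana Univ. Math. J. \textbf{57} (2008), 3101--3113.

\bibitem{Bru-Per}
M.~Brunella and C.~Perrone,
\emph{Exceptional singularities of codimension one holomorphic foliations},
Publ. Mat. \textbf{55} (2011), 295--312.

\bibitem{CLS}
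C.~Camacho, A.~Lins Neto and P.~Sad,
\emph{Minimal sets of foliations on complex projective spaces},
Publ. Math. IH\'ES \textbf{68} (1988), 187--203.

\bibitem{Cor-Fer}
M.~Corr\^ea and A.~Fern\'andez-P\'erez,
\emph{Absolutely $k$-convex domains and holomorphic foliations on homogeneous manifolds},
J. Math. Soc. Japan \textbf{69} (2017), 1235--1246.

\bibitem{CFS}
M.~Corr\^ea, A.~Fern\'andez-P\'erez and M.~G.~Soares,
\emph{Brunella--Khanedani--Suwa variational residues for invariant currents},
arXiv:1802.09093.

\bibitem{Dem}
J.-P.~Demailly,
\emph{Complex Analytic and Differential Geometry},
online book, 2012.

\bibitem{Don-Fef}
H.~Donnelly and C.~Fefferman,
\emph{$L^{2}$-cohomology and index theorem for the Bergman metric},
Ann. of Math. \textbf{118} (1983), 593--618.

\bibitem{FSW}
J.~E.~Forn\ae ss, N.~Sibony and E.~F.~Wold,
\emph{$Q$-complete domains with corners in $\mathbb{P}^{n}$ and extension of line bundles},
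arXiv:1105.5408.

\bibitem{Fuj}
T.~Fujita,
\emph{Semipositive line bundles},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{30} (1983), 353--378.

\bibitem{Gre-Won}
D.~Greb and M.~L.~Wong,
\emph{Canonical complex extensions of K\"ahler manifolds},
J. London Math. Soc. \textbf{101} (2020), 786--827.

\bibitem{Gre-Wu}
R.~E.~Greene and H.~Wu,
\emph{$C^{\infty}$ approximations of convex, subharmonic, and plurisubharmonic functions},
Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 47--84.

\bibitem{Har}
R.~M.~Hardt,
\emph{Some analytic bounds for subanalytic sets},
in: Differential Geometric Control Theory, Progr. Math. \textbf{27}, Birkh\"auser, 1983, 259--267.

\bibitem{Laz}
R.~Lazarsfeld,
\emph{Positivity in Algebraic Geometry I, II},
Springer, 2004.

\bibitem{Lee-Nag}
S.~Lee and Y.~Nagata,
\emph{An extension theorem of holomorphic functions on hyperconvex domains},
Proc. Amer. Math. Soc. \textbf{148} (2020), 325--331.

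\bibitem{Lin}
A.~Lins Neto,
\emph{A note on projective Levi flats and minimal sets of algebraic foliations},
Ann. Inst. Fourier \textbf{49} (1999), 1369--1385.

\bibitem{Lou-Rei}
F.~Louren\c{c}o and F.~Reis,
\emph{A brief introduction on residue theory of holomorphic foliations},
arXiv:2302.03722.

\bibitem{Tib}
Y.~Tiba,
\emph{Cohomology of vector bundles and non-pluriharmonic loci},
arXiv preprint, April 2019.

\end{thebibliography}

\end{document}
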